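\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}

\def\T{\mathsf{T}}
\def\K{\mathsf{K}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\y{\boldsymbol{y}}
\def\sd{\operatorname{sd}}
\def\ind{\operatorname{ind}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{sperner}{Sperner's lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The multilabeled Sperner lemma by the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M20; Secondary 05E45, 91B32}
\keywords{Barycentric subdivision, cake-cutting, Fan's lemma, pigeonhole
principle, Sperner's lemma}

\begin{abstract}
We show that each of the two parts of the multilabeled Sperner lemma of Babson
and Meunier--Su follows in a few lines from one application of the classical
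Sperner lemma and the pigeonhole principle. The same idea gives the
cake-cutting theorem of Meunier and Su. We also give short proofs of their two
multilabeled versions of Fan's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Sperner's lemma~\cite{Sp} finds a simplex carrying all the labels in any
suitably labeled triangulation of a simplex. When the triangulation has several
such labelings, each one has a fully labeled simplex, but these simplices may
lie far apart. It is then natural to ask how much of each labeling can be seen
on one and the same simplex. In fair division, where each labeling records the
choices of a player, this is the question of what a single division can offer
to all the players.

An early result of this kind is due to Bapat~\cite{Bap}. The multilabeled
Sperner lemma of Meunier and Su~\cite{MS} gives two further answers. Its first
part, previously proved by Babson~\cite{Bab}, prescribes how many labels each
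labeling should use on the simplex. Its second part prescribes how many
labelings should use each label. The proofs we know of go through continuous
maps and their degree or surjectivity, through oriented volumes, or through a
multilabeled version of Fan's lemma.

The purpose of this note is to show that the classical Sperner lemma is enough.
For the first part, we give every simplex a label taken from a labeling that
uses too few labels on it. If this could be done for all simplices, we would
get a Sperner labeling of the barycentric subdivision with no fully labeled
simplex. For the second part, we let the labelings vote at each vertex. There
is no continuous map to build and there are no weights to choose.

These proofs are in Section~\ref{sec:sperner}, where we also adapt the first
one to the cake-cutting theorem of~\cite{MS}. Section~\ref{sec:fan}, which can
be read independently, deals with the multilabeled versions of Fan's lemma.
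Section~\ref{sec:open} raises a question. The only results used without proof
are Sperner's lemma and, for cake-cutting, Hall's marriage theorem.

\section{Several Sperner labelings}\label{sec:sperner}

\subsection{Statements and earlier proofs}

Let $\T$ be a triangulation of the standard simplex
$\Delta^{n-1}\subseteq\R^n$; simplices are always non-empty. A map
$\lambda\colon V(\T)\to[n]$ is a \emph{Sperner labeling} if, for every vertex
$v$, the coordinate of $v$ with index $\lambda(v)$ is positive. We write
$\lambda(\sigma)$ for the set of labels on the vertices of a simplex $\sigma$.

\begin{sperner}
For every Sperner labeling $\lambda$ of a triangulation of $\Delta^{n-1}$, some
simplex $\sigma$ satisfies $\lambda(\sigma)=[n]$.
\end{sperner}

Our main concern is the following result~\cite[Theorem 2.1]{MS}. The last clause
of~\ref{item:labels} is the additional property noted after the statement
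in~\cite{MS}; it is also part of Babson's formulation.

\begin{thm}[Multilabeled Sperner lemma]\label{thm:main}
Suppose that a triangulation $\T$ of $\Delta^{n-1}$ carries $m$ Sperner
labelings $\lambda_1,\ldots,\lambda_m$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{item:labels} If $k_1,\ldots,k_m$ are positive integers with sum
$m+n-1$, then some $\sigma\in\T$ satisfies $|\lambda_i(\sigma)|\geq k_i$ for
all $i\in[m]$, and moreover
$\lambda_1(\sigma)\cup\cdots\cup\lambda_m(\sigma)=[n]$.
\item\label{item:labelings} If $\ell_1,\ldots,\ell_n$ are positive integers
with sum $m+n-1$, then some $\tau\in\T$ satisfies
$|\{i\colon j\in\lambda_i(\tau)\}|\geq\ell_j$ for all $j\in[n]$.
\end{enumerate}
\end{thm}

\begin{example}
The idea behind our proof of~\ref{item:labels} is already visible for $n=3$,
$m=2$ and $k_1=k_2=2$. Suppose that every simplex is monochromatic in one of
the two labelings, and give its barycenter the corresponding label. A triangle
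of the barycentric subdivision comes from three nested simplices. Two of these
took their label from the same labeling and, being nested, they took the same
label. So no triangle is fully labeled, which Sperner's lemma forbids.
\end{example}

Part~\ref{item:labels} was conjectured by Meunier. Babson~\cite{Bab} proved it
by mapping a hypothetical counterexample to a join of skeleta and computing a
degree. The simplest earlier proof we know is that of Frick, Houston-Edwards and
Meunier~\cite{FHM}, based on Gale's averaging technique~\cite{Ga}. They extend
the labelings to piecewise affine maps, take a suitably weighted average, show
that it is surjective by a degree or path-following argument, and estimate the
coordinates at a preimage of a chosen point. Meunier and Su~\cite{MS} obtain
both parts from a surjective self-map of $\Delta^{m-1}\times\Delta^{n-1}$ and a
lemma on weighted bipartite graphs. They point out that averaging, or their
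Fan-type theorems, can be used instead. Duli\'nski~\cite{Du} uses oriented
volumes to prove a quantitative extension on the same product of simplices.

Our argument has several precedents. For $m=2$ and $n=3$, Frick et
al.~\cite[Section 3]{FHM} merge the two labelings into one by an explicit table
and then apply Sperner's lemma. Labeling a barycenter according to a labeling
that falls short on the simplex is an idea from the proof
of~\cite[Theorem 3.1]{MS}, which builds on a technique of Alishahi~\cite{Al}.
There the new label records the length of an alternation; here we keep one of
the original labels, so that Sperner's boundary condition comes for free. The
count $\sum_i(k_i-1)<n$ also drives Babson's proof. Finally, barycentric
subdivisions are used to combine Sperner labelings in~\cite{Su}, and voting is
a known device in fair division among groups~\cite{SN}.

We turn to cake-cutting. A point $\y\in\Delta^{n-1}$ encodes the division of
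$[0,1]$ into $n$ consecutive pieces of lengths $y_1,\ldots,y_n$. At each $\y$,
each player \emph{prefers} some of the pieces, including at least one of
positive length. For each player and each $j$, the set of divisions at which
she prefers piece $j$ is assumed to be closed. An assignment of distinct pieces
to players is \emph{envy-free} if each of these players gets a piece she
prefers. The next result is~\cite[Theorem 2.2]{MS}. For $p=q=k$ it is the
theorem of Stromquist~\cite{St} and Woodall~\cite{Wo}.

\begin{thm}\label{thm:cake}
Let there be $k$ players, and let $p,q\in[k]$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{item:pieces} Given any $p$ of the players, the cake can be cut into
$k$ pieces so that, after any $\lceil (k-p)/p\rceil$ pieces are withdrawn,
these $p$ players can be assigned $p$ of the other pieces in an envy-free way.
\item\label{item:players} The cake can be cut into $q$ pieces so that, after
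any $\lceil (k-q)/q\rceil$ players withdraw, the pieces can be assigned to $q$
of the other players in an envy-free way.
\end{enumerate}
\end{thm}

\subsection{Proofs}

\subsubsection{Preliminaries}

The barycentric subdivision $\sd(\T)$ has a vertex at the barycenter of each
simplex of $\T$, and its simplices correspond to the chains of simplices of
$\T$ under inclusion. We use Sperner's lemma on $\sd(\T)$ in the following form.

\begin{lemma}\label{lem:chain}
Let $\lambda_1,\ldots,\lambda_m$ be Sperner labelings of $\T$. For each
$\sigma\in\T$, choose a label
$\mu(\sigma)\in\lambda_1(\sigma)\cup\cdots\cup\lambda_m(\sigma)$. Then $\mu$
takes all $n$ values on some chain $\sigma_1\supset\cdots\supset\sigma_n$ of
simplices of $\T$.
\end{lemma}

\begin{proof}
The coordinate with index $\mu(\sigma)$ is positive at some vertex of $\sigma$,
hence also at the barycenter of $\sigma$. So $\mu$ is a Sperner labeling of
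$\sd(\T)$, and Sperner's lemma applies.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of part~\ref{item:labels}]
Call a simplex $\sigma$ \emph{poor} if $|\lambda_i(\sigma)|\leq k_i-1$ for some
$i$, and let $i(\sigma)$ be such an index. If $\sigma$ is not poor, let
$i(\sigma)=1$. Choose any $\mu(\sigma)\in\lambda_{i(\sigma)}(\sigma)$, and take
the chain $\sigma_1\supset\cdots\supset\sigma_n$ given by
Lemma~\ref{lem:chain}. Each label $\mu(\sigma_t)$ occurs on $\sigma_1$, so
$\bigcup_i\lambda_i(\sigma_1)=[n]$. It remains to see that $\sigma_1$ is not
poor.

If it is, then so are all its faces $\sigma_t$. For each $i$, consider the
members of the chain with $i(\sigma_t)=i$, if there are any. Their labels
$\mu(\sigma_t)$ all belong to $\lambda_i(\tau)$, where $\tau$ is the largest of
these members, and $|\lambda_i(\tau)|\leq k_i-1$. Hence $\mu$ takes at most
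$\sum_i(k_i-1)=n-1$ values on the chain, a contradiction.
\end{proof}

\begin{proof}[Proof of part~\ref{item:labelings}]
Since $m>\sum_j(\ell_j-1)$, at each vertex $v$ of $\T$ some label $j$ is given
by at least $\ell_j$ of the $m$ labelings. Let $\mu(v)$ be such a label. As
$\ell_j\geq1$, it is one of the $\lambda_i(v)$, so $\mu$ is a Sperner labeling
of $\T$. A simplex $\tau$ with $\mu(\tau)=[n]$ is as required.
\end{proof}

\begin{remark}
In both parts, $\mu$ is computed on a simplex or a vertex from the labels found
there. Any path-following algorithm for Sperner's lemma therefore finds the
desired simplex without modification. In part~\ref{item:labelings}, the
$\ell_j$ occurrences of the label $j$ are even found at a single vertex.
\end{remark}

\subsubsection{Proof of Theorem~\ref{thm:cake}}

We repeat the first argument with sets of labelings in place of single ones.
For $I\subseteq[m]$, put $\lambda_I(\sigma)=\bigcup_{i\in I}\lambda_i(\sigma)$.

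\begin{lemma}\label{lem:hall}
For any Sperner labelings $\lambda_1,\ldots,\lambda_m$ of $\T$, some
$\sigma\in\T$ satisfies $|\lambda_I(\sigma)|\geq\frac nm|I|$ for all
$I\subseteq[m]$.
\end{lemma}

\begin{proof}
Suppose not. For each $\sigma$, let $I(\sigma)$ be an inclusion-minimal set
violating the inequality. It is non-empty, so we can choose
$\mu(\sigma)\in\lambda_{I(\sigma)}(\sigma)$. Take the chain
$\sigma_1\supset\cdots\supset\sigma_n$ given by Lemma~\ref{lem:chain}, and set
\[
I_t=I(\sigma_t),\qquad L_t=\lambda_{I_t}(\sigma_t),\qquad
J_t=I_t\cap(I_1\cup\cdots\cup I_{t-1}).
\]
The sets $L_t$ cover $[n]$. If $i\in I_s$ and $s<t$, then
$\lambda_i(\sigma_t)\subseteq\lambda_i(\sigma_s)\subseteq L_s$. Thus
$\lambda_{J_t}(\sigma_t)\subseteq L_1\cup\cdots\cup L_{t-1}$, and
\[
|L_t\setminus(L_1\cup\cdots\cup L_{t-1})|
\leq|\lambda_{I_t}(\sigma_t)|-|\lambda_{J_t}(\sigma_t)|
\leq\frac nm\,|I_t\setminus J_t|.
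\]
The last inequality is trivial if $J_t=I_t$. Otherwise, and in particular for
$t=1$, it holds strictly by the minimality of $I_t$. The sets
$I_t\setminus J_t$ are disjoint subsets of $[m]$, so summing over $t$ gives
$n<n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cake}]
Consider $m$ players and divisions into $n$ pieces. As in~\cite{Su,MS}, let
$\lambda_i(v)$ be a piece of positive length that player $i$ prefers at the
vertex $v$; this is a Sperner labeling. Apply Lemma~\ref{lem:hall} to
triangulations with mesh tending to $0$. Along a subsequence, the resulting
simplices $\sigma$ converge to a point $\y$, and each set $\lambda_i(\sigma)$
stays constant. By closedness, player $i$ prefers at $\y$ every piece in that
set.

Join each player to the pieces she prefers at $\y$, and denote by $N(\cdot)$
the neighborhood in this bipartite graph. For every set $I$ of players and
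every set $J$ of pieces,
\[
|N(I)|\geq\frac nm|I|\qquad\text{and}\qquad|N(J)|\geq\frac mn|J|.
\]
The first inequality comes from the lemma. The second follows by applying the
first to $I=[m]\setminus N(J)$, which has $|N(I)|\leq n-|J|$.

For~\ref{item:pieces}, take $m=p$ and $n=k$. If $I$ is non-empty, the integer
$|N(I)|-|I|$ is at least $\frac{k-p}{p}|I|\geq\frac{k-p}{p}$, hence at least
$\lceil(k-p)/p\rceil$. After that many pieces are withdrawn, every $I$ still has
at least $|I|$ neighbors, and Hall's marriage theorem~\cite{Ha} gives a matching
covering the players. For~\ref{item:players}, take $m=k$ and $n=q$, and argue
in the same way with the second inequality to get a matching covering the
pieces.
\end{proof}

\section{Several Fan labelings}\label{sec:fan}

\subsection{Statements and earlier proofs}

Let $\K$ be a free simplicial $\Z_2$-complex, with involution $x\mapsto-x$. Its
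\emph{index} $\ind(\K)$ is the least $d$ for which there is a continuous odd map
from $\K$ to the sphere $S^d$. A \emph{Fan labeling} is a map
$\lambda\colon V(\K)\to\Z\setminus\{0\}$ such that $\lambda(-v)=-\lambda(v)$ for
all $v$ and no edge has opposite labels at its ends. A simplex is
\emph{alternating} if its labels have distinct absolute values and, listed by
increasing absolute value, alternate in sign. The following analogues of the
two parts of Theorem~\ref{thm:main} are~\cite[Theorems 3.1 and 3.4]{MS}.

\begin{thm}\label{thm:fan}
Let $\lambda_1,\ldots,\lambda_m$ be Fan labelings of $\K$, and let
$d_1,\ldots,d_m$ be non-negative integers with sum $\ind(\K)$. Then some simplex
of $\K$ has, for every $i$, a face of dimension $d_i$ that is alternating for
$\lambda_i$.
\end{thm}

\begin{thm}\label{thm:fan-dual}
Suppose that $\ind(\K)=n-1$. Let $\lambda_1,\ldots,\lambda_m$ be Fan labelings
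of $\K$ with values in $\{\pm1,\ldots,\pm N\}$, and let $\ell_1,\ldots,\ell_N$
be positive integers with sum $m+N-1$. Then there are a simplex
$\sigma=\langle w_1,\ldots,w_n\rangle$ of $\K$ and pairs
$(j_1,i_1),\ldots,(j_n,i_n)$ in $[N]\times[m]$, strictly increasing in the
lexicographic order, such that for every $t$ we have
$\lambda_{i_t}(w_t)=(-1)^tj_t$ and at least $\ell_{j_t}$ of the labelings take
one of the values $\pm j_t$ on $\sigma$.
\end{thm}

Meunier and Su prove both theorems by relabeling $\sd(\K)$ and applying a
version of Fan's lemma~\cite{Fa} for $\Z_2$-complexes. We need neither the
subdivision nor that lemma. For Theorem~\ref{thm:fan} we use the moment curve,
which is a known route to Fan's lemma for one labeling; see
\v{Z}ivaljevi\'c~\cite{Zi} and Frick and Wellner~\cite{FW}. All we add is that
$m$ such curves can be used side by side. For Theorem~\ref{thm:fan-dual} we keep
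the encoding of pairs from~\cite{MS}, but apply it after a vote at each vertex.

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
Let $d=\ind(\K)$. If $d=0$, any vertex will do. Otherwise, send each vertex $v$
to the point
\[
f(v)=\bigl(\lambda_i(v)^{2r-1}\bigr)_{i\in[m],\;1\leq r\leq d_i}\in\R^d
\]
and extend $f$ affinely over the simplices. The map $f$ is odd. It has a zero,
since otherwise $f/\|f\|$ would be an odd map to $S^{d-1}$. So there are a
simplex $\sigma$ and positive weights $\alpha_v$ on its vertices such that
\begin{equation}\label{eq:zero}
\sum_{v}\alpha_v\,Q(\lambda_i(v))=0
\quad\text{for every $i$ and every odd polynomial $Q$ of degree less than $2d_i$.}
\end{equation}

Fix $i$. The set $\lambda_i(\sigma)$ contains no two opposite numbers. List its
elements by increasing absolute value, and suppose that the sign changes $s$
times. At the $r$th change, pick $c_r$ strictly between the two absolute values
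involved. The odd polynomial $Q(x)=x\prod_{r=1}^s(c_r^2-x^2)$ has the same
non-zero sign at all elements of $\lambda_i(\sigma)$. By~\eqref{eq:zero}, its
degree $2s+1$ is at least $2d_i$, so $s\geq d_i$. Taking one vertex for each of
the first $d_i+1$ runs of equal signs gives the required face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fan-dual}]
Since $m>\sum_j(\ell_j-1)$, at each vertex $v$ there is a $j$ such that
$|\lambda_i(v)|=j$ for at least $\ell_j$ indices $i$. Let $j(v)$ be the least
such $j$, and let $i(v)$ be the least $i$ with $|\lambda_i(v)|=j(v)$. Put
\[
\mu(v)=\pm\bigl(m(j(v)-1)+i(v)\bigr),
\]
with the sign of $\lambda_{i(v)}(v)$. Then $\mu(-v)=-\mu(v)$. Moreover,
$\mu(u)=-\mu(v)$ forces $i(u)=i(v)$ and
$\lambda_{i(v)}(u)=-\lambda_{i(v)}(v)$, so that $u$ and $v$ are not adjacent.
Hence $\mu$ is a Fan labeling of $\K$.

Theorem~\ref{thm:fan} for the single labeling $\mu$ gives an alternating simplex
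with $n$ vertices. Replacing it by its opposite if necessary, we can write it as
$\langle w_1,\ldots,w_n\rangle$ with
$0<-\mu(w_1)<\mu(w_2)<\cdots<(-1)^n\mu(w_n)$. The pairs
$(j_t,i_t)=(j(w_t),i(w_t))$ are as required.
\end{proof}

\section{An open question}\label{sec:open}

Theorem~\ref{thm:main} is an existence statement, while Duli\'nski's
extension~\cite{Du} is a signed count of simplices in a triangulation of
$\Delta^{m-1}\times\Delta^{n-1}$. Sperner's lemma also comes with a signed
count, but in our proof it applies to chains that depend on the choice of
$\mu$. Can $\mu$ be chosen so that the first count can be read off from the
second?

\end{document}
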